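\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Exact Separation of Neutrino Oscillation and Magnetic Moment in $\nu-e^{-}$ Elastic Scattering.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that neutrino oscillations and a neutrino magnetic moment can be separated exactly in lowest order $\bar\nu_e-e^-$ scattering, with no knowledge of the incident spectrum and with an arbitrarily broad, but known, angular resolution. We give in closed form four sums over events, each cubic in the cosine of the recoil angle, which determine the flux, $\sin^2\theta_W$, the oscillation probability and the magnetic moment separately. We also find how much angular information the separation requires: multipoles up to the quadrupole are necessary and sufficient for standard couplings, and up to the octupole for arbitrary vector and axial couplings. One further multipole removes any isotropic background. The statistical cost is then evaluated analytically. Finally, we obtain a bound on the $\bar\nu_\tau$ magnetic moment in which no oscillation parameter appears.
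\end{abstract}

Keywords: Neutrino-electron scattering, Neutrino magnetic moment, Neutrino oscillations, Directional detection.

PACS numbers: 13.15.+g; 14.60.Pq; 13.40.Em.

\section{Introduction.}

The scattering of low energy neutrinos off electrons has a cross section which is accurately known, and it provides the best laboratory limits on the neutrino magnetic moment. GEMMA finds $\mu_\nu<2.9\times10^{-11}\mu_B$ at a reactor \cite{Gemma}, and XENONnT finds $\mu_\nu<6.4\times10^{-12}\mu_B$ with solar neutrinos \cite{Xenon}; see \cite{Recent} for later analyses. The beam is known less well than the cross section. Most reactor antineutrinos lie below the inverse beta decay threshold, so their spectrum has to be calculated, and oscillations can alter the flavor content in an energy dependent way.

Segura \cite{Seg} pointed out that oscillations can hide a magnetic moment in the total rate, and that the direction of the electron helps to tell them apart. Building on the dynamical zero of the $\bar\nu_e$ cross section \cite{Zero}, he proposed a ratio ${\cal O}$ of the numbers of events inside and outside a forward cone. This ratio does not depend on the total flux. However, the shape of the spectrum cancels only in part, and at any cone angle both effects contribute. Forward cones and radiative corrections were studied further in \cite{BPP}, again with a model spectrum.

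There are known ways to do without such a model when the neutrino energy is available. One can fit the recoil shape of a neutrino line \cite{GM}. One can also reconstruct the energy from the recoil angle and use only the shape of the distribution at fixed energy. Such shapes were measured by CHARM II \cite{Charm}, and a recent study for DUNE leaves the flux free in eleven energy bins \cite{Dune}. Conversely, if the interaction is known, the recoil spectrum can be inverted for the flux \cite{BG}. Directional detectors for low energy electrons exist or are being developed \cite{Munu,Cygnus,Dir}, but the resolutions expected are $10^\circ$--$30^\circ$ \cite{Cygnus}, which mixes very different neutrino energies.

In this work we will show that the neutrino energy need not be reconstructed at all. A fixed, small number of Legendre multipoles of the recoil direction separates the two effects exactly, for every spectrum and every oscillation law, and finite resolution merely rescales each multipole. We will construct the observables, find the minimum number of multipoles, compute the statistical price, and apply the result to the $\bar\nu_\tau$ magnetic moment. To our knowledge, neither these observables nor the minimum have been given before. The aim is similar to that of halo-independent methods for dark matter \cite{Halo}, and the use of angular moments to undo detector effects is familiar from $B$ physics \cite{Mom}. We analyze no data and claim no new experimental limit.

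\section{Recoil distribution and angular multipoles.}

As in \cite{Seg}, we work at lowest order, with free electrons at rest and a beam of known direction. Let us set $m_e=1$, $x=1/E_\nu$ and $s=\sin^2\theta_W$. The kinetic energy $T$ and the angle $\theta$ of the electron satisfy
\begin{equation}
\cos\theta=\frac{1+x}{1+X(T)},\qquad X(T)=\sqrt{1+2/T}-1 .
\label{kin}
\end{equation}
The physical region is $x\le X(T)$ or, equivalently, $T\le\tau(x)=2/[x(x+2)]$. Its boundary corresponds to forward electrons. We call $T_1>0$ the detection threshold and $1/x_2$ the end point of the spectrum, and we put $x_1=X(T_1)$, $T_2=\tau(x_2)$. Throughout, $\partial_T$ is taken at fixed $x$.

In units of $2G_F^2m_e/\pi$, the antineutrino cross section is \cite{VE}
\begin{equation}
\frac{d\sigma}{dT}=K+\kappa\left(\frac1T-x\right),\qquad
K=g_R^2+g_L^2(1-xT)^2-g_Lg_R\,x^2T .
\end{equation}
Here $\kappa=\mu_\nu^2/\mu_0^2$, with $\mu_0=\sqrt2\,G_Fm_e^2\mu_B/(\pi\alpha)=1.88\times10^{-10}\mu_B$. The standard couplings are $g_R=s$ and $g_L=s\pm\frac12$. The upper sign gives the function $K_e$ for $\bar\nu_e$, and the lower sign gives $K_\mu$ for $\bar\nu_{\mu}$ and $\bar\nu_\tau$. For neutrinos $g_L$ and $g_R$ are interchanged. After oscillation, $\mu_\nu$ is an effective moment which may depend on $x$ \cite{Eff}.

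The expected number of events is then $dN=F\,dx\,dT$, where
\begin{equation}
F=A(x)+B(x)(1-xT)^2-C(x)\,x^2T+M(x)\left(\frac1T-x\right).
\label{F}
\end{equation}
Let $\phi(x)$ be the active flux, with the exposure and the unit of cross section absorbed in it, and let $p(x)$ be the probability of $\bar\nu_e\to\bar\nu_{\mu,\tau}$. Then
\begin{equation}
A=s^2\phi,\quad B=\left[(s+\tfrac12)^2-2sp\right]\phi,\quad
C=s\left(s+\tfrac12-p\right)\phi,\quad M=\kappa\phi .
\label{ABC}
\end{equation}
Eq.~(\ref{F}) holds more generally. Sterile neutrinos, neutrino-antineutrino conversion, charge radii and non-standard vector or axial contact interactions only change the four functions. We will speak of {\it arbitrary couplings} when $A,B,C,M$ are all unknown. We will speak of {\it standard couplings} when $s$ is known and $F=f_eK_e+f_\mu K_\mu+M(1/T-x)$, with unknown $f_e(x)$, $f_\mu(x)$ and $M(x)$. These functions need only be integrable, and lines are allowed.

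Our observables will be built from {\it weights of degree $L$},
\begin{equation}
w=\sum_{\ell=0}^{L}w_\ell(T)P_\ell(\cos\theta),
\end{equation}
with $w_\ell$ bounded and zero for $T<T_1$. By eq.~(\ref{kin}), $\cos\theta$ is linear in $x$. Hence a weight of degree $L$ is the same thing as a polynomial of degree at most $L$ in $x$, with coefficients depending on $T$.

Suppose that the measured direction deviates from the true one by a random angle $\delta$, with uniform azimuth and a distribution which depends only on $T$. If $\theta'$ is the measured recoil angle, the addition theorem gives \cite{GS}
\begin{equation}
\langle P_\ell(\cos\theta')\rangle=b_\ell(T)P_\ell(\cos\theta),\qquad
b_\ell=\langle P_\ell(\cos\delta)\rangle .
\label{smear}
\end{equation}
This covers multiple scattering, non-Gaussian tails and a partial confusion of the two ends of the track. We assume only that $b_1,\dots,b_L$ are known and bounded away from zero. The sum over all detected events
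\begin{equation}
\Sigma[w]=\sum_i\sum_{\ell=0}^L\frac{w_\ell(T_i)}{b_\ell(T_i)}P_\ell(\cos\theta'_i)
\end{equation}
then has the mean value
\begin{equation}
\langle\Sigma[w]\rangle=\int_{x_2}^{x_1}dx\int_{T_1}^{\tau(x)}dT\;wF ,
\label{mean}
\end{equation}
from which the resolution has disappeared. Events measured at unphysical angles must be kept in the sum. Each term is bounded, so the variance is at most a constant times the expected number of events.

\section{Exact observables for $\mu_\nu$ and the oscillation probability.}

Let us begin with the magnetic moment. Take any $H(T)\ge0$ which has three bounded derivatives and vanishes for $T\le T_1$, and consider the weight of degree 3
\begin{equation}
w_M=\partial_T^3\left[H(T)(1-\cos\theta)^3\right],\qquad
\partial_T\cos\theta=\frac{\cos\theta}{T(T+2)} .
\label{wM}
\end{equation}
We integrate by parts three times, as one does with Rodrigues' formula. There are no boundary terms, because the bracket has a triple zero at threshold and another in the forward direction. Every term of $F$ except $M/T$ is at most quadratic in $T$, so
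\begin{equation}
\langle\Sigma[w_M]\rangle=\int\rho M\,dx,\qquad
\rho(x)=6\int_{T_1}^{\tau(x)}\frac{H(1-\cos\theta)^3}{T^4}\,dT\ \ge0 .
\label{rho}
\end{equation}
Thus the weak interaction contributes exactly zero, whatever the spectrum, the oscillations and the couplings. The magnetic moment contributes with the same sign at all energies. The cancellation found in \cite{Seg} cannot occur for this observable.

To normalize it, and to measure $p$, we need the integrals of $A$, $B$ and $C$ with the {\it same} function $\rho$. Let us write $TF=\sum_{k=0}^3c_k(x)T^k$. From eq.~(\ref{F}),
\begin{equation}
M=c_0,\quad A=xc_0+c_1-\frac{c_3}{x^2},\quad B=\frac{c_3}{x^2},\quad
C=-\frac{c_2}{x^2}-\frac{2c_3}{x^3}.
\label{inv}
\end{equation}
We say that $w$ has {\it responses} $\rho_0,\dots,\rho_3$ if $\int_{T_1}^{\tau(x)}w\,T^{k-1}dT=\rho_k(x)$ for $x_2\le x\le x_1$. In that case $\langle\Sigma[w]\rangle=\int\sum_k\rho_kc_k\,dx$.

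We now show that the responses can be prescribed. For later use we treat the degrees $n=3$ and $n=2$ together. Let the $\rho_k$ have $2n+1$ bounded derivatives on $x\ge x_2$ and vanish for $x\ge x_1$. Define
\begin{equation}
a_j(T)=\sum_{k=0}^{j}\frac{(-T)^{j-k}}{k!\,(j-k)!}\,\rho_k^{(n+1)}\big(X(T)\big),\qquad j=0,\dots,3 .
\label{aj}
\end{equation}
If $n=2$, assume in addition that $a_3=0$. Then {\it the weight of degree $n$
\begin{equation}
w=\frac{T}{n!}\sum_{j=0}^{n}(-\partial_T)^j\left[a_j\,X'\,(x-X)^n\right]
\label{master}
\end{equation}
has responses $\rho_0,\dots,\rho_3$.}

To prove it, let $U=\sum_kc_kT^k$ be any cubic. Expanding $U^{(k)}(0)=k!\,c_k$ around $T$ gives $\sum_kc_k\rho_k^{(n+1)}(X)=\sum_ja_jU^{(j)}(T)$. The bracket in eq.~(\ref{master}) and its first $n-1$ derivatives vanish at $T_1$ and at $\tau(x)$. Integrating by parts and changing the variable from $T$ to $X$, we get
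\begin{align}
\int_{T_1}^{\tau(x)}w\,\frac UT\,dT
&=\int_{T_1}^{\tau(x)}\frac{(x-X)^n}{n!}\,X'\sum_ja_jU^{(j)}\,dT\nonumber\\
&=\sum_kc_k\int_{x_1}^{x}\frac{(x-X)^n}{n!}\,\rho_k^{(n+1)}(X)\,dX=\sum_kc_k\,\rho_k(x).
\end{align}
The last step is Taylor's formula at $x_1$, and this completes the proof.

Now take $n=3$ and any $\rho\ge0$ with seven bounded derivatives which vanishes for $x\ge x_1$, for instance that of eq.~(\ref{rho}). Eqs.~(\ref{inv}) and (\ref{master}) give four observables:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline\hline
Mean value of $\Sigma[w]$ & $\rho_0$ & $\rho_1$ & $\rho_2$ & $\rho_3$\\
\hline
${\cal M}=\int\rho M\,dx$ & $\rho$ & 0 & 0 & 0\\
${\cal A}=\int\rho A\,dx$ & $x\rho$ & $\rho$ & 0 & $-\rho/x^2$\\
${\cal B}=\int\rho B\,dx$ & 0 & 0 & 0 & $\rho/x^2$\\
${\cal C}=\int\rho\, C\,dx$ & 0 & 0 & $-\rho/x^2$ & $-2\rho/x^3$\\
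\hline
\end{tabular}
\end{center}

Eq.~(\ref{ABC}) implies $A+B-2C=\phi/4$ and $C-A=s(\frac12-p)\phi$. Let a bar denote the average over neutrino energies with the weight $\rho\phi$. We arrive at our main result:
\begin{equation}
\boxed{
\begin{aligned}
{\cal N}\equiv\int\rho\phi\,dx&=4({\cal A}+{\cal B}-2{\cal C}), &\qquad \sin^2\theta_W&=\sqrt{{\cal A}/{\cal N}},\\
\overline{\mu_\nu^2}&=\mu_0^2\,\frac{\cal M}{\cal N}, &
\overline p&=\frac12-\frac{{\cal C}-{\cal A}}{\sqrt{{\cal A}\,{\cal N}}} .
\end{aligned}}
\label{main}
\end{equation}
No model of the source or of the oscillations enters the right hand sides. The function $\rho$ may be concentrated around any energy above threshold, so the multipoles $\ell\le3$ also determine the energy dependence of $\phi$, $p$ and $\mu_\nu^2$. For neutrinos one interchanges ${\cal A}$ and ${\cal B}$.

The formula for $\overline{\mu_\nu^2}$ uses only $(g_L-g_R)^2=\frac14$. It therefore remains valid with charge radii, with vector non-standard interactions of any flavor structure, and for a mixture of neutrinos and antineutrinos. If part of the beam is sterile, ${\cal N}$ counts only the active part. The formula then overestimates the mean $\mu_\nu^2$ of the whole beam, and an upper limit is still valid.

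An isotropic background of unknown spectrum can be removed as well. Let $Z(T)$ vanish at $T_1$ together with its first three derivatives. Four integrations by parts show that the weight
\begin{equation}
T\,\partial_T^4\left[Z(T)(1-\cos\theta)^4\right]
\end{equation}
has all its responses equal to zero, so we may add it to any $w$. Its monopole, the average over $-1\le\cos\theta\le1$, is $\frac{16}{5}TZ^{(4)}$ plus lower derivatives of $Z$ with smooth coefficients. Requiring this to cancel the monopole of $w$ gives a regular linear differential equation on $[T_1,T_2]$, which has a solution with the stated initial values. The resulting weight contains only $\ell=1,\dots,4$. An isotropic background adds to its variance but not to its mean, so eq.~(\ref{main}) holds without any source-off measurement.

\section{Multipoles needed to disentangle both effects.}

It is natural to ask whether fewer multipoles would do. We take $0.1\le s<0.5$ and define $\gamma=1/(4s^2)-1$, so that $0<\gamma\le24$. On the forward boundary we use the variable $z=x/(x+2)=1-x\tau(x)$, which lies between 0 and 1.

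Let us first show that {\it for standard couplings the octupole can be dropped}. The two values $\lambda=g_L/g_R=1\pm1/(2s)$ satisfy $\lambda^2-2\lambda-\gamma=0$. Hence $B-2C-\gamma A=0$ or, by eq.~(\ref{inv}), $\sum_k\Lambda_kc_k=0$ with
\begin{equation}
(\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3)=\left(-\gamma x,\ -\gamma,\ \frac2{x^2},\ \frac{1+\gamma}{x^2}+\frac4{x^3}\right).
\end{equation}
We may thus replace the responses in any row of the table by $\rho_k+\psi(x)\Lambda_k$ without changing the mean value. Eq.~(\ref{master}) will apply with $n=2$ if $\psi$ is of class $C^5$, vanishes for $x\ge x_1$, and makes $a_3=0$. The last condition is the third order equation
\begin{equation}
\partial_x^3\left[\Lambda(x,T)\,\psi(x)\right]_{T=\tau(x)}=-\sum_k\binom3k(-\tau)^{3-k}\rho_k'''(x),
\label{ode}
\end{equation}
where $\Lambda=\sum_k\binom3k(-T)^{3-k}\Lambda_k$, that is,
\begin{equation}
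x^2\Lambda=\gamma\,(1-3x^2T^2+x^3T^3)+1-6T+4/x .
\end{equation}
The coefficient of $\psi'''$ in eq.~(\ref{ode}) is $q/x^2$, with
\begin{equation}
q(z)=1+\frac{(3z-1)(1-z)}{z}-\gamma\,(1-3z+z^3).
\end{equation}
For $z\ge\frac13$ we have $q\ge1-\gamma/27>0$. For $z<\frac13$ we have $q'=z^{-2}-3+3\gamma(1-z^2)>0$, and $q\to-\infty$ as $z\to0$. So $q$ has exactly one zero, which is simple and lies at some $z_*<\frac13$. We can integrate eq.~(\ref{ode}) downwards from $x_1$, with zero initial values, provided that we can cross the corresponding point $x_*$.

Near this point put $u=x-x_*$ and $\chi=\psi''$. The equation takes the form
\begin{equation}
u\chi'=\beta\chi+Y,
\label{sing}
\end{equation}
where $Y$ is a $C^3$ source plus a combination of $u\chi$, $\psi'$ and $\psi$ with smooth coefficients. Using $dz/dx=(1-z)^2/2$, the exponent is
\begin{equation}
\beta=-\frac{3\,\partial_x(x^2\Lambda)}{dq/dx}\bigg|_{x_*}
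=3\,\frac{2z_*^{-2}+3\gamma(1-z_*^2)/z_*}{z_*^{-2}-3+3\gamma(1-z_*^2)}>6 .
\end{equation}
For $u$ between 0 and a small $u_0$ of either sign, eq.~(\ref{sing}) is equivalent to
\begin{equation}
\chi(u)=\left(\frac u{u_0}\right)^{\beta}\chi(u_0)-\int_1^{u_0/u}Y(uv)\,v^{-\beta-1}dv .
\label{int}
\end{equation}
The integral is at most $\sup|Y|/\beta$ in modulus, and the part of $Y$ which depends on $\chi$ is at most a constant times $|u_0|\sup|\chi|$. For small $u_0>0$ it follows that the solution arriving from $x_1$ has bounded $\chi$. Then $\psi$, $\psi'$ and $Y$ have limits at $u=0$, and $\chi\to-Y(0)/\beta$. For small $u_0<0$ we impose these values of $\psi(0)$ and $\psi'(0)$, and set $\chi(u_0)=0$. By the same estimate, eq.~(\ref{int}) is a contraction on bounded continuous functions, and it provides a solution with the same limit of $\chi$.

Differentiating eq.~(\ref{sing}) $j$ times gives an equation of the same form for $\psi^{(2+j)}$, with $\beta-j$ in place of $\beta$. This exponent is positive for $j=1,2,3$. The same argument then shows that $\psi^{(2+j)}$ has limits from both sides, which are fixed by the lower derivatives and hence agree. So $\psi$ is of class $C^5$ across $x_*$, and beyond it the equation is regular. All four observables of the table therefore exist with degree 2.

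Let us now show that no further reduction is possible. We call a weight {\it blind} to $K$ if $\int_{T_1}^{\tau(x)}wK\,dT=0$ for all $x_2\le x\le x_1$. We claim that $w$ vanishes (almost everywhere on $[T_1,T_2]$) in each of these cases:
\begin{description}
\item{a)} $w$ has degree 2 and is blind to $K$ for all $g_L$, $g_R$;
\item{b)} $w$ has degree 1 and is blind to $K_e$ and $K_\mu$;
\item{c)} $w$ has degree 0 and is blind to $K_e$.
\end{description}
In all three cases we can write
\begin{equation}
\frac12\int_{T_1}^T(T-t)^2\,w(t,x)\,dt=W_0+W_1\,(x-X)+W_2\,(x-X)^2,
\end{equation}
where the $W_i(T)$ are of class $C^2$ and vanish for $T\le T_1$. It is enough to show that they vanish everywhere. Integrating by parts, blindness becomes
\begin{equation}
J_2K-J_1\,\partial_TK+W_0\,\partial_T^2K=0\qquad\mbox{at } x=X(T),
\label{blind}
\end{equation}
with $J_1=W_0'-X'W_1$ and $J_2=W_0''-2X'W_1'-X''W_1+2X'^2W_2$. On this boundary the standard cross sections satisfy
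\begin{equation}
K=s^2(1-\lambda z)^2,\quad \partial_TK=-s^2x^2\left[\lambda+(1-z)\lambda^2\right],\quad \partial_T^2K=2s^2x^2\lambda^2 .
\label{bdry}
\end{equation}

In case a) the functions $K$ span all quadratics in $T$, so $W_0=J_1=J_2=0$. Since $X'\ne0$, this gives $W_1=0$ and then $W_2=0$.

In case b) we have $W_2=0$, and eq.~(\ref{bdry}) gives
\begin{equation}
K_e\,\partial_TK_\mu-K_\mu\,\partial_TK_e=s^3x^2\left[3-2z+\gamma z(2-z)\right]>0 .
\end{equation}
The two equations (\ref{blind}) can thus be solved as $J_1=j_1W_0$ and $J_2=j_2W_0$, with smooth $j_1(T)$, $j_2(T)$. The first says that $X'W_1=W_0'-j_1W_0$. The second then becomes
\begin{equation}
W_0''=2(j_1W_0)'+\frac{X''}{X'}\,(W_0'-j_1W_0)-j_2W_0 .
\end{equation}
This is a regular homogeneous equation with zero initial values, so $W_0=W_1=0$.

In case c), eq.~(\ref{blind}) reads $d_2W_0''+d_1W_0'+d_0W_0=0$, where $d_0,d_1>0$ and $d_2=K_e\ge0$. This equation is singular at the dynamical zero $x=4s$, where $d_2=d_2'=0$. Consider ${\cal E}=d_2W_0'^2+d_0W_0^2$, which satisfies
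\begin{equation}
{\cal E}'=(d_2'-2d_1)W_0'^2+d_0'W_0^2 .
\end{equation}
The first coefficient is negative near the dynamical zero, and elsewhere $d_2$ is bounded away from zero. Hence ${\cal E}'\le{\rm const}\cdot{\cal E}$. Since ${\cal E}(T_1)=0$, we get ${\cal E}=0$ and $W_0=0$.

These results also exclude non-linear functions of binned data. Divide $[T_1,T_2]$ into finitely many bins, and record in each the expected multipoles $\ell=0,1$. They depend linearly on changes $\delta f_e$, $\delta f_\mu$ of the spectra, which we take continuous and of compact support in $x_2<x<x_1$. This linear map is onto, since otherwise some non-zero piecewise constant weight would contradict b). In particular, the effect of a magnetic term $\kappa\phi$ equals that of some $\kappa\,\delta f_e$, $\kappa\,\delta f_\mu$. If $f_e$ and $f_\mu$ are continuous and positive in this interval, the changed spectra are positive for small enough $\kappa$. Cases a) and c) give the corresponding statements for $\ell\le2$ and $\ell=0$.

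We can summarize the situation for unknown spectra as follows:
\begin{description}
\item[1.-] In the binned recoil energy spectrum, a small magnetic moment is imitated exactly by a change of the $\bar\nu_e$ spectrum.
\item[2.-] If the dipole is added, it is still imitated exactly by a change of the $\bar\nu_e$ and $\bar\nu_{\mu,\tau}$ spectra.
\item[3.-] With the quadrupole, the separation is complete for standard couplings, but not for arbitrary ones.
\item[4.-] With the octupole, it is complete for arbitrary couplings.
\end{description}

\section{Statistical sensitivity to $\mu_\nu$.}

Let us evaluate the error for a pure $\bar\nu_e$ beam with $\mu_\nu=0$ and no background. To leading order in the inverse number of events, $(\delta\kappa)^2={\rm Var}\,\Sigma[w_M]/{\cal N}^2$, and the $1\sigma$ reach is $\mu_0\sqrt{\delta\kappa}$. We write $K_e=k_0+k_1T+k_2T^2$. Two cases can be solved in closed form; all the numbers below are values of the formulae given.

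First take the window $0.1<T<2$ MeV of \cite{Seg}, a single neutrino energy and perfect resolution. Let $T_b$ be the smaller of $\tau(x)$ and 2 MeV. Put $\Delta=T_b-T_1$, $\xi=(T_b+T_1)/\Delta$ and $T=\Delta(\xi-v)/2$. By Christoffel's summation formula, the part of $1/T$ orthogonal to all quadratics on $[T_1,T_b]$ is
\begin{equation}
r(T)=\frac1T-\frac2\Delta\sum_{n=0}^2(2n+1)Q_nP_n(v)=\frac3T\left[Q_2P_3(v)-Q_3P_2(v)\right],
\end{equation}
where $Q_n=Q_n(\xi)$ are Legendre functions of the second kind. Because of this orthogonality, $\frac12\int_{T_1}^T(T-t)^2r(t)\,dt$ has triple zeros at both ends. Dividing it by $(1-\cos\theta)^3$, taken at the chosen energy, gives a function $H$ for which $w_M=r$ at that energy. (Above $T_b$ we continue $H$ by zero if $T_b<\tau(x)$, and smoothly otherwise.) The integrals $I_j=\int r^2T^jdT$ follow from orthogonality:
\begin{gather}
I_0=\frac1{T_1}-\frac1{T_b}-\frac4\Delta\left(Q_0^2+3Q_1^2+5Q_2^2\right),\nonumber\\
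I_1=6Q_2Q_3,\qquad I_2=9\Delta\left(\frac{Q_2^2}7+\frac{Q_3^2}5\right).
\end{gather}
The response is $\rho=I_0$. For $N$ events in the window we therefore have
\begin{equation}
(\delta\kappa)^2=\frac{k_0I_0+k_1I_1+k_2I_2}{N\,I_0^2}\int_{T_1}^{T_b}K_e\,dT .
\label{err}
\end{equation}
For comparison, counting events with everything else known gives $\delta\kappa=N^{-1/2}\int K_e\,dT/\int(1/T-x)\,dT$. With $s=0.23$ and the statistics of \cite{Seg}, $N^{-1/2}=1.3\%$, the reach in units of $10^{-11}\mu_B$ is:

\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline\hline
$E_\nu$ (MeV) & 1 & 2 & 3 & 4\\
\hline
$w_M$: flux, oscillations and $s$ unknown & 2.2 & 2.0 & 2.2 & 2.3\\
\hline
Counting: all of them known & 0.9 & 1.3 & 1.4 & 1.5\\
\hline
\end{tabular}
\end{center}

\noindent
Ref.~\cite{Seg} finds $1.3$ from counting and $2.3$ from ${\cal O}$ (its fig.~2). Those figures refer to a reactor spectrum, and the second includes an angular error, so the comparison is only indicative. It suggests that the exact separation needs about the same statistics as the approximate one.

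To see the price of a poor resolution, take any bounded spectrum with $\Phi=\int\phi\,dx$ finite, take $b_\ell$ independent of $T$, and let $T_1\to0$. We choose $H=T_1^2\,h(T/T_1)$, multiplied by a fixed smooth cutoff equal to 1 near $T=0$, where
\begin{equation}
h(t)=\tfrac12t^2\ln t-\tfrac34t^2+t-\tfrac14,\qquad h'''=1/t \qquad(t\ge1).
\end{equation}
At fixed $t=T/T_1$ the true angle tends to $90^\circ$, with $\cos\theta\propto\sqrt T$. The coefficient of $\binom3n(-\cos\theta)^n$ in $T_1w_M$ thus tends to $h_n=t^{-n/2}(t^{n/2}h)'''$, namely
\begin{align}
h_0&=\frac1t, & 32h_1&=\frac{30\ln t+47}t-\frac{12}{t^2}-\frac3{t^3},\nonumber\\
h_2&=\frac{3\ln t+1}t, & 32h_3&=\frac{210\ln t-31}t+\frac{60}{t^2}+\frac3{t^3}.
\end{align}
These coefficients are uniformly bounded by a constant times $(1+\ln t)/t$, so the limit can be taken inside the integrals. We find $T_1{\cal N}\to6\Phi\int_1^\infty h\,t^{-4}dt=\Phi$ and
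\begin{equation}
(\delta\kappa)^2\sim\Gamma\,\frac{k_0T_1}\Phi,\qquad
\Gamma=\int_1^\infty\left\langle(h_0-3h_1e_1+3h_2e_2-h_3e_3)^2\right\rangle dt .
\end{equation}
Here $e_n$ is $\cos^n\theta'$ with each of its Legendre components divided by $b_\ell$, and the average is taken with eq.~(\ref{smear}) at $\cos\theta=0$. The averages of $e_1,e_2,e_3$ and of the odd products vanish. The remaining integrals are elementary and give
\begin{equation}
\Gamma=1+53.1\,\langle e_1^2\rangle+225\,\langle e_2^2\rangle+80.0\,\langle e_3^2\rangle+124.3\,\langle e_1e_3\rangle .
\end{equation}

An ideal experiment, with perfect resolution and known flux and couplings, has Fisher information $\int\phi\,(1/T-x)^2K_e^{-1}\,dx\,dT\sim\Phi/(k_0T_1)$. Our reach in $\mu_\nu$ is thus $\Gamma^{1/4}$ times its Cram\'er-Rao limit. For multiple scattering through a typical space angle $\delta_0$, $b_\ell=\exp[-\ell(\ell+1)\delta_0^2/4]$, we obtain:

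\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline\hline
$\delta_0$ & $0^\circ$ & $10^\circ$ & $20^\circ$ & $30^\circ$\\
\hline
$\Gamma^{1/4}$ & 1 & 1.2 & 1.6 & 2.1\\
\hline
\end{tabular}
\end{center}

\noindent
In this limit, complete ignorance of the beam costs nothing at perfect resolution, and about a factor of two at $30^\circ$. The statement is asymptotic: in a real detector the resolution worsens at low $T$, and atomic binding eventually matters.

\section{$\bar\nu_\tau$ magnetic moment without the oscillation parameters.}

The bounds of \cite{Seg} on $\mu_{\bar\nu_\tau}$ involve its product with the oscillation parameters. Since eq.~(\ref{main}) gives $\overline{\mu_\nu^2}$ and $\overline p$ with the same energy weight, these parameters can now be eliminated.

For an active state with flavor vector $\Psi(x)$, the effective moment is $\mu_\nu=\|\hat\mu\Psi\|$, where $\hat\mu$ is the matrix of dipole moments \cite{Eff}. Let $\mu_e$ be its value for a pure $\bar\nu_e$, and let $\mu_-$ and $\mu_+$ be its extreme values over normalized combinations of $\bar\nu_\mu$ and $\bar\nu_\tau$. The corresponding two components of $\Psi$ have squared norms $1-p$ and $p$. The triangle inequality for the mean square with weight $\rho\phi$ gives
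\begin{equation}
\mu_-\sqrt{\overline p}-\mu_e\sqrt{1-\overline p}\ \le\ \sqrt{\overline{\mu_\nu^2}}\ \le\ \mu_+\sqrt{\overline p}+\mu_e\sqrt{1-\overline p}\, .
\end{equation}
For $\bar\nu_e\leftrightarrow\bar\nu_\tau$ oscillations both $\mu_\pm$ are replaced by $\mu_{\bar\nu_\tau}$. If, as in \cite{Seg}, $\mu_e$ is negligible, this becomes the equality
\begin{equation}
\mu_{\bar\nu_\tau}^2=\frac{2\mu_0^2\,{\cal M}}{{\cal N}-2({\cal C}-{\cal A})/s}\, ,
\end{equation}
which contains no mass difference, mixing angle or spectrum. It is useful only when $\overline p$ is measurably different from zero. With the oscillation parameters now known, this means solar neutrinos (with ${\cal A}\leftrightarrow{\cal B}$) or a distant reactor.

\section{Conclusions.}

The energy and the first few angular multipoles of the recoil electron are enough to separate a magnetic moment from oscillations, without any model of the beam and without reconstructing the neutrino energy. The observable (\ref{wM}) receives no weak contribution, and eq.~(\ref{main}) gives the flux, the weak mixing angle, the oscillation probability and the magnetic moment one by one. The highest multipole required is exactly $\ell=2$ for standard couplings and $\ell=3$ for arbitrary vector and axial couplings.

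These statements are exact for the distribution (\ref{F}) and the angular response (\ref{smear}). Radiative corrections \cite{BPP,TH}, atomic binding, energy resolution and errors in the $b_\ell$ leave residual terms which an experiment would have to evaluate. Millicharges and light mediators are not described by eq.~(\ref{F}) and could also give a non-zero signal. The best choice of $H$ for a given source and detector, and the variances of the quadratic and background-free weights, remain to be computed.

\end{document}
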